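\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{result}{Result}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Rh}{\hat{\mathcal{R}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sop}{\mathcal{S}}
\newcommand{\Top}{\mathcal{T}}
\newcommand{\Nop}{\mathcal{N}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Jop}{\mathcal{J}}
\newcommand{\Pop}{\mathsf{P}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\de}{\mathrm{de}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\eH}{\epsilon_{\mathrm{H}}}
\newcommand{\gK}{g_{\mathrm{K}}}
\newcommand{\aB}{\alpha_{\mathrm{B}}}
\newcommand{\aK}{\alpha_{\mathrm{K}}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{An Exact Equation of State for the Dark Fluid\\ of $f(\R)$ and Horndeski Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
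\maketitle

\begin{abstract}
Many models of cosmic acceleration can be rewritten as General Relativity with an additional dark fluid. The standard example is $f(\R)$ gravity,
\begin{equation}
\label{eq:action}
S=\frac{1}{2\kappa}\int\dd^4x\,\sqrt{-g}\,\{\R+f(\R)\}+S_\m ,
\end{equation}
with $\kappa=8\pi G$, Ricci scalar $\R$ and matter action $S_\m$. The fluid equations close once an equation of state (EoS) gives the dark stresses without reference to the underlying scalar field \cite{BP}. Such EoS are known at linear order about a flat Friedmann (FLRW) background, for $f(\R)$ gravity \cite{BBPproc,BBP} and for all Horndeski theories \cite{GLV,Pace}. Here we remove the linear approximation. For $f(\R)$ gravity we obtain the exact pressure and anisotropic stress on any compact slice that obeys one inequality. No symmetry is assumed, and the density contrast need not be small. We prove that General Relativity with this fluid is equivalent to $f(\R)$ gravity, and that the threshold in the inequality is sharp for every $f$. Expanding the result gives the known linear EoS and its second-order correction. For analytic Horndeski theories with non-zero braiding, we prove that an exact EoS exists near any periodic flat FLRW background on which the linear one is regular.
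\end{abstract}

\section{Field Equations}

Let $f$ be smooth on an interval where $F\equiv1+f_\R>0$ and $f_{\R\R}\neq0$. The map $\R\mapsto F$ then has a monotonic inverse $\Rh(F)$, defined on an open interval $I$. The potential $V(F)\equiv\frac12(\R f_\R-f)$ obeys $V_F=\frac12\Rh(F)$. With $F$ regarded as an independent field, the equations that follow from (\ref{eq:action}) are
\begin{subequations}
\label{eq:field}
\begin{align}
\E_{\mu\nu}&\equiv FG_{\mu\nu}-\nabla_\mu\nabla_\nu F+g_{\mu\nu}(\Box F+V)=\kappa T_{\mu\nu},\\
\E_F&\equiv\tfrac12\{\Rh(F)-\R\}=0 .
\end{align}
\end{subequations}
The only assumption on the matter is $\nabla^\mu T_{\mu\nu}=0$. The Bianchi identity and the relation $\Box\nabla_\nu F-\nabla_\nu\Box F=R_{\mu\nu}\nabla^\mu F$ give, for any metric and any $F$,
\begin{equation}
\label{eq:noether}
\nabla^\mu\E_{\mu\nu}=\E_F\nabla_\nu F .
\end{equation}
The dark fluid is the conserved tensor $U_{\mu\nu}$ defined by
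\begin{equation}
\label{eq:einstein}
G_{\mu\nu}=\kappa(T_{\mu\nu}+U_{\mu\nu}).
\end{equation}

\section{Dynamics of Non-Linear Perturbations}

Space is a compact connected three-manifold $\Sigma$ without boundary, for instance a periodic box. Fields are smooth unless stated otherwise. We take any spacelike slicing and carry the coordinates along its future unit normal $n^\mu$, so that $\dd s^2=-N^2\dd t^2+\gamma_{ij}\dd x^i\dd x^j$. The expansion tensor is
\begin{equation}
H_{ij}\equiv\frac{\partial_t\gamma_{ij}}{2N}=H\gamma_{ij}+\sigma_{ij},
\end{equation}
where $H$ is the local Hubble rate and $\sigma_{ij}$ is the traceless shear. We write $D_i$ for the covariant derivative of $\gamma_{ij}$, $D^2$ for the Laplacian, and $D_{\langle i}D_{j\rangle}$ for the traceless Hessian.

The volume average of a function over a slice is $\av{u}$, its fluctuation is $\delta u\equiv u-\av u$, and $\|u\|^2\equiv\av{u^2}$. The maximum of the pointwise norm of a tensor is $|\cdot|_\infty$. The inverse Laplacian $D^{-2}$ acts on functions of zero mean and returns functions of zero mean. The potential of a one-form $Y_i$ is
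\begin{equation}
\Sop[Y_i]\equiv D^{-2}D^iY_i ,
\end{equation}
so that $D_j\Sop[Y_i]$ is the orthogonal projection of $Y_i$ onto gradients.

Any symmetric tensor splits as $\rho\,n_\mu n_\nu+2n_{(\mu}J_{\nu)}+S_{\mu\nu}$, with $S_{ij}=P\gamma_{ij}+\pi_{ij}$ and $\pi_{ij}$ traceless. Its divergence vanishes if and only if
\begin{subequations}
\label{eq:cons}
\begin{align}
\partial_t\rho&=-N(3H\rho+H^{ij}S_{ij}+D^iJ_i)-2J^iD_iN,\\
\partial_tJ_i&=-3NHJ_i-D^j(NS_{ij})-\rho D_iN .
\end{align}
\end{subequations}
From now on the labels `m' and `de' refer to $T_{\mu\nu}$ and $U_{\mu\nu}$, and unlabelled fluid variables refer to their sum. The constraints contained in (\ref{eq:einstein}) are
\begin{equation}
\label{eq:GRcon}
\kappa\rho=\tfrac12\,{}^{(3)}\!R+3H^2-\tfrac12\sigma_{ij}\sigma^{ij},
\qquad
\kappa J_i=3D_iH-D^jH_{ij}.
\end{equation}

Equations (\ref{eq:cons}) evolve $\rho_\de$ and $J^\de_i$, but they leave $S^\de_{ij}$ undetermined. We call the \emph{state} of a slice the list
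\begin{equation}
\label{eq:state}
(\gamma_{ij},H_{ij};\ \rho_\de,J^\de_i;\ \rho_\m,J^\m_i,S^\m_{ij};\ \bar F,\bar q),
\end{equation}
subject to (\ref{eq:GRcon}). An EoS is a rule that gives $S^\de_{ij}$ in terms of the state. Here $\bar F$ and $\bar q$ are two \emph{numbers}. They take the place of the background values of $f_\R$ and its time derivative, which enter the coefficients of the linear EoS. The geometry has to be in the list, since gravitational waves already appear in the linear EoS \cite{BBP}. The lapse, the spacetime Ricci scalar and the time derivatives of the fluid variables are not in it.

To split (\ref{eq:field}) in the same way, set $q\equiv n^\mu\nabla_\mu F$ and $A\equiv n^\mu n^\nu\nabla_\mu\nabla_\nu F$. Then
\begin{equation}
\label{eq:kin}
\partial_tF=Nq,\qquad \partial_tq=NA+D^iND_iF .
\end{equation}
The spatial projection of $\nabla_\mu\nabla_\nu F$ is $D_iD_jF-qH_{ij}$, and the mixed one is $D_iq-H_{ij}D^jF$. The density and momentum of the tensor $\E_{\mu\nu}-\kappa T_{\mu\nu}$ are therefore
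\begin{subequations}
\label{eq:C}
\begin{align}
C&=-D^2F+\kappa\rho F+3Hq-V(F)-\kappa\rho_\m,\\
C_i&=D_iq-H_{ij}D^jF+\kappa FJ_i-\kappa J^\m_i .
\end{align}
\end{subequations}
The conditions $\bC\equiv(C,C_i)=0$ are the usual constraints of the theory \cite{Salgado}. We shall read them as equations for $F$ and $q$, with the state given.

\section{Exact Equation of State}
\label{sec:eos}

The trace of (\ref{eq:einstein}) is $\R=\kappa(\rho-3P)$. Hence $\E_F=0$ and the spatial traceless part of $\E_{\mu\nu}=\kappa T_{\mu\nu}$ are equivalent to
\begin{subequations}
\label{eq:EoS}
\begin{align}
P_\de&=\tfrac13(\rho_\de+\rho_\m)-P_\m-\frac{\Rh(F)}{3\kappa},\label{eq:EoSP}\\
\pi^\de_{ij}&=\frac{D_{\langle i}D_{j\rangle}F-q\,\sigma_{ij}}{\kappa F}-\frac{F-1}{F}\,\pi^\m_{ij}.\label{eq:EoSpi}
\end{align}
\end{subequations}
Since $\Box F=-A+D^2F-3Hq$, the remaining spatial trace is equivalent to
\begin{equation}
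\label{eq:A}
A=\tfrac23(D^2F-3Hq)+V+\kappa(FP-P_\m).
\end{equation}
So far these are only rearrangements of the field equations. They become an EoS when $F$ and $q$ are shown to be determined by the state.

There are four constraints for these two functions, so we impose only the \emph{closure conditions}
\begin{equation}
\label{eq:closure}
\delta C=0,\qquad D^iC_i=0,\qquad \av F=\bar F,\qquad \av q=\bar q .
\end{equation}
The rest of $\bC=0$ will turn out to be a condition on the initial slice alone. Define the linear operator $\Top u\equiv\Sop[H_{ij}D^ju-\kappa uJ_i]$. The second and fourth conditions are solved by
\begin{equation}
\label{eq:q}
q=\bar q+\Top F+\kappa\Sop[J^\m_i],
\end{equation}
and we are left with a single equation on the slice,
\begin{equation}
\label{eq:master}
\Nop(F)\equiv\delta\Big\{-D^2F+\kappa\rho F-V(F)+3H\big(\bar q+\Top F+\kappa\Sop[J^\m_i]\big)-\kappa\rho_\m\Big\}=0,
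\qquad \av F=\bar F .
\end{equation}

The non-local term is controlled by a number that depends only on $\gamma_{ij}$ and $H_{ij}$,
\begin{equation}
\label{eq:mu}
\mu\equiv\inf_{\av u=0,\ \|u\|=1}\av{|Du|^2+3Hu\,(\Top u-Hu)} .
\end{equation}
It can be bounded explicitly. Let $\lambda$ be the first non-zero eigenvalue of $-D^2$, and choose $r\geq0$ with ${}^{(3)}\!R_{ij}\geq-r\gamma_{ij}$. By (\ref{eq:GRcon}),
\[
\Top u=\delta(Hu)+\Sop[D^j(\sigma_{ij}u)-3uD_iH].
\]
Put $\psi=D^{-2}\delta(Hu)$. Integration by parts gives
\begin{equation}
\label{eq:parts}
\av{3Hu(\Top u-Hu)}=-3\av{Hu}^2+3\av{u\,\sigma^{ij}D_{\langle i}D_{j\rangle}\psi}+9\av{u\,D^iHD_i\psi}.
\end{equation}
For $\av u=0$ we have $|\av{Hu}|\leq\|\delta H\|\,\|u\|$. Also $\|D^2\psi\|\leq|H|_\infty\|u\|$ and $\|D\psi\|^2\leq\|D^2\psi\|^2/\lambda$. Bochner's identity then yields
\[
\|D_{\langle i}D_{j\rangle}\psi\|^2=\tfrac23\|D^2\psi\|^2-\av{{}^{(3)}\!R_{ij}D^i\psi D^j\psi}
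\leq\big(\tfrac23+r/\lambda\big)\|D^2\psi\|^2 .
\]
The modulus of (\ref{eq:parts}) is thus at most $b\|u\|^2$, and
\begin{equation}
\label{eq:b}
\mu\geq\lambda-b,\qquad
b\equiv3\|\delta H\|^2+3|H|_\infty\Big\{\big(\tfrac23+r/\lambda\big)^{1/2}|\sigma|_\infty+3\lambda^{-1/2}|DH|_\infty\Big\}.
\end{equation}

We call a function $F:\Sigma\to I$ \emph{admissible} if
\begin{equation}
\label{eq:adm}
\mathcal M[F]\equiv\kappa\rho-\tfrac12\Rh(F)+3H^2+\mu>0\quad\text{everywhere on }\Sigma .
\end{equation}
When (\ref{eq:EoSP}) holds, $\mathcal M=\frac12\kappa(\rho+3P)+3H^2+\mu$, so this is an energy condition on the total fluid. It does not require the inhomogeneities to be small.\footnote{On a shear-free slice of uniform expansion, $b=0$ and $\mu=\lambda$ whatever the intrinsic geometry. If the matter is dust and $\kappa(\rho_\de+3P_\de)\geq-6H^2$, then (\ref{eq:adm}) holds for any density contrast. For a cosmological constant this last condition is $\Lambda\leq3H^2$.}

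Let $F_1$ and $F_2$ be admissible, with the same mean, and let $u=F_1-F_2$. By compactness, $\mathcal M\geq\eta$ for both functions, for some $\eta>0$. At each point $V(F_1)-V(F_2)=\frac12\R_*u$, where $\R_*$ is the mean value of $\Rh$ between $F_1$ and $F_2$. Because $\Rh$ is monotonic, $\R_*\leq\max\{\Rh(F_1),\Rh(F_2)\}$. Consequently
\begin{align}
Q\equiv\av{u\,\{\Nop(F_1)-\Nop(F_2)\}}
&=\av{|Du|^2+3Hu(\Top u-Hu)}+\av{(\kappa\rho-\tfrac12\R_*+3H^2)u^2}\nonumber\\
&\geq\eta\|u\|^2 .\label{eq:Q}
\end{align}
Two admissible solutions of (\ref{eq:master}) have $Q=0$, so they coincide. The first line of (\ref{eq:Q}) also gives $Q\geq\|Du\|^2-c_0\|u\|^2$ for some $c_0>0$. Combining the two bounds,
\begin{equation}
\label{eq:coercive}
Q\geq c_1\|Du\|^2,\qquad c_1=\frac{\eta}{\eta+c_0}.
\end{equation}

This inequality also allows the solution to be computed, by the method of contractive averaging \cite{Zarantonello}. Fix $\eta>0$ and a compact interval $I_0\subset I$. Let $F_0$ be the end of $I_0$ at which $\Rh$ is smallest, and let $[z]$ be the point of $I_0$ nearest to a real number $z$. Replace $V$ in (\ref{eq:master}) by
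\[
\tilde V(x,F)=V(F_0)+\int_{F_0}^F\min\big\{\tfrac12\Rh([z]),\ \kappa\rho(x)+3H(x)^2+\mu-\eta\big\}\,\dd z ,
\]
and call the new operator $\tilde\Nop$. By monotonicity, $\tilde V=V$ wherever $F\in I_0$ and $\mathcal M[F]\geq\eta$. Now (\ref{eq:Q}) and (\ref{eq:coercive}) hold for $\tilde\Nop$ on all functions with mean $\bar F$ and square-integrable gradient. Moreover $\partial_F\tilde V$ is bounded, so $D^{-2}\tilde\Nop$ is Lipschitz in the norm $\|Du\|$, with some constant $c_2$. The map
\begin{equation}
\label{eq:iterate}
F\longmapsto F+\tau D^{-2}\tilde\Nop(F),\qquad 0<\tau<2c_1/c_2^2,
\end{equation}
multiplies squared distances by at most $1-2\tau c_1+\tau^2c_2^2<1$. It has a unique fixed point, and any solution of (\ref{eq:master}) with values in $I_0$ and $\mathcal M\geq\eta$ is that fixed point. We have proved the following.

\begin{result}
\label{res:eos}
For any state, equation (\ref{eq:master}) has at most one admissible solution. On the states that have one, equations (\ref{eq:EoS}), (\ref{eq:q}) and (\ref{eq:master}) give the dark pressure and anisotropic stress as single-valued functionals of the state. For $\eta$ small enough and $I_0$ large enough, iterating (\ref{eq:iterate}) converges geometrically to the admissible solution from any initial guess of mean $\bar F$.
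\end{result}

Condition (\ref{eq:adm}) cannot be dropped. Consider vacuum data on a flat cubic torus, with constant $H>0$ and constant shear $\sigma_{ij}=\mathrm{diag}(-2s,s,s)$, $s>0$. Then $\kappa\rho=3H^2-3s^2$, $J_i=0$ and $b=6Hs$. Take $F=F(x)$ and $q=(H-2s)F+q_0$ with $q_0$ constant, so that $C_i=0$. Pick any $F_*\in I$, and set
\[
\nu=6H^2-6Hs-3s^2,\qquad 3Hq_0=V(F_*)-\nu F_* .
\]
The constraint $C=0$ becomes the oscillator equation
\begin{equation}
\frac{\dd^2F}{\dd x^2}=\nu(F-F_*)-V(F)+V(F_*).
\end{equation}
For $s$ large enough, $\omega^2\equiv\frac12\Rh(F_*)-\nu$ is positive. Then $F_*$ is a non-degenerate minimum of the oscillator's potential, and it is surrounded by periodic solutions whose period $L$ tends to $2\pi/\omega$ as the amplitude tends to zero. Take $L$ as the side of the torus. By (\ref{eq:b}),
\[
\mathcal M[F]\geq(2\pi/L)^2-\omega^2-\tfrac12\{\Rh(F)-\Rh(F_*)\},
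\]
and the right-hand side tends uniformly to zero with the amplitude.

The functions $F(x)$ and $F(x+x_0)$ solve all the constraints and have the same state. For a suitable $x_0$ they differ, and so do their pressures (\ref{eq:EoSP}). Both sets of data develop into solutions of (\ref{eq:field}), because the metric $Fg_{\mu\nu}$ obeys the Einstein equations with a scalar field, for which smooth constrained data have a local development \cite{CB}.\footnote{With $s=\frac45H$ and $H$ large, both $\omega^2$ and $\rho+3P$ are positive. The contribution of the shear to $\mu$ is therefore needed.}

\begin{result}
\label{res:sharp}
For every $f$ and every $\varepsilon>0$, there are two solutions of $f(\R)$ gravity whose initial slices have the same state, obey $\mathcal M>-\varepsilon$, and have different dark pressures. No EoS exists on the class of solutions with $\mathcal M>-\varepsilon$.
\end{result}

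\section{Equivalence of the Fluid and $f(\R)$ Dynamics}
\label{sec:equiv}

The two numbers in the state need evolution equations. Since $\dd\av u/\dd t=\av{\partial_tu+3NH\delta u}$, the averages of (\ref{eq:kin}) are
\begin{equation}
\label{eq:ode}
\frac{\dd\bar F}{\dd t}=\av{Nq+3NH\delta F},\qquad
\frac{\dd\bar q}{\dd t}=\av{NA+D^iND_iF+3NH\delta q}.
\end{equation}
The \emph{fluid system} consists of the Einstein equations (\ref{eq:einstein}), the conservation laws (\ref{eq:cons}), the EoS of Result~\ref{res:eos}, and the ordinary differential equations (\ref{eq:ode}) with $A$ given by (\ref{eq:A}). Every solution of (\ref{eq:field}) with admissible slices solves this system, by construction.

The converse is not automatic. In the fluid system $F$ and $q$ are recomputed on each slice, so $q$ is not known to be the derivative of $F$, and only a part of $\bC=0$ is imposed. The usual propagation of the constraints \cite{Paschalidis} assumes the scalar evolution equations, which we have yet to recover.

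We first need an estimate. Let $\Pop(C,C_i)\equiv(\delta C,D_i\Sop[C_j])$, so that the first two closure conditions read $\Pop\bC=0$. The derivative of $\bC$ with respect to $(F,q)$, at fixed state, is
\[
\Lop(u,v)=\Big(-D^2u+\{\kappa\rho-\tfrac12\Rh(F)\}u+3Hv,\ \ D_iv-H_{ij}D^ju+\kappa uJ_i\Big).
\]
We claim that, for admissible $F$,
\begin{equation}
\label{eq:estimate}
\|u\|_{2}+\|v\|_{1}\leq c\,\big(\|\Pop\Lop(u,v)\|+|\av u|+|\av v|\big).
\end{equation}
Here $\|\cdot\|_p$ is the norm of the Sobolev space $W^p$ of functions with $p$ square-integrable derivatives, and $c$ denotes a constant that may change from line to line.

Subtracting constants, we may assume $\av u=\av v=0$. Write $\Pop\Lop(u,v)=(g_1,D_ig_2)$, with $g_2=v-\Top u$. The quantity $\av{u(g_1-3Hg_2)}$ is the quadratic form in (\ref{eq:Q}) with $\R_*=\Rh(F)$. Thus (\ref{eq:coercive}) and the Poincar\'e inequality give $\|u\|_1\leq c(\|g_1\|+\|Dg_2\|)$. Next, $\|D\Top u\|\leq c\|u\|_1$, which bounds $\|v\|_1$. The formula for $g_1$ then bounds $\|D^2u\|$, and hence $\|u\|_2$. This proves (\ref{eq:estimate}). The estimate survives small changes of the metric and of the coefficients of $\Lop$, since the error can be absorbed in its left-hand side. One constant therefore serves for a compact interval of time.

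Now take a smooth solution of the fluid system on $[0,t_1]\times\Sigma$. Define the errors in (\ref{eq:kin}),
\[
u=\partial_tF-Nq,\qquad v=\partial_tq-NA-D^iND_iF .
\]
Equations (\ref{eq:ode}) say that $\av u=\av v=0$.

Fix a time $t_0$. Choose a spacetime function $\tilde F$ whose value, normal derivative and normal Hessian on that slice are $F$, $q$ and $A$. By (\ref{eq:EoS}) and (\ref{eq:A}), on this slice $\E_F[g,\tilde F]$ vanishes, and so does the spatial part of $\E_{\mu\nu}[g,\tilde F]-\kappa T_{\mu\nu}$. By (\ref{eq:noether}) the divergence of the latter tensor also vanishes there. Its density and momentum $\tilde{\bC}$ equal $\bC$ at $t_0$, and they obey (\ref{eq:cons}) with zero stress. As $D^iC_i=0$, this gives
\[
\partial_t\tilde C=-3NHC-2C^iD_iN,\qquad
\partial_t\tilde C_i=-3NHC_i-CD_iN\qquad\text{at }t_0 .
\]
Write these as $\partial_t\tilde{\bC}=\mathcal B\,\bC$, where $\mathcal B$ is multiplication by a bounded matrix.

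The functions $\bC$ and $\tilde{\bC}$ are the same expressions (\ref{eq:C}), evaluated on $(F,q)$ and on $(\tilde F,n^\mu\nabla_\mu\tilde F)$. These pairs agree at $t_0$, where their time derivatives differ by $(u,v)$. Since $t_0$ is arbitrary, the chain rule gives
\begin{equation}
\label{eq:prop}
\partial_t\bC=\mathcal B\,\bC+\Lop(u,v).
\end{equation}

Next we differentiate $\Pop\bC=0$. The function $\partial_tC$ is constant in space. For every time-independent $\psi$ we have $\int\sqrt\gamma\,\gamma^{ij}C_i\partial_j\psi\,\dd^3x=0$ at all times, and so
\[
\av{\partial_tC_i\,D^i\psi}=\av{N(2H^{ij}-3H\gamma^{ij})C_iD_j\psi}.
\]
It follows that $\|\Pop\partial_t\bC\|\leq c\|\bC\|$. Applying $\Pop$ to (\ref{eq:prop}) and using (\ref{eq:estimate}), we obtain
\begin{equation}
\label{eq:uv}
\|u\|_2+\|v\|_1\leq c\|\bC\| .
\end{equation}
Inserting this in (\ref{eq:prop}) gives $\|\partial_t\bC\|\leq c\|\bC\|$, and hence $\dd\|\bC\|^2/\dd t\leq c\|\bC\|^2$. If $\bC$ vanishes initially, it vanishes at all times by Gr\"onwall's inequality, and then $u=v=0$ by (\ref{eq:uv}). Thus $q$ and $A$ are the true derivatives of $F$. The equations $\bC=0$, (\ref{eq:EoS}) and (\ref{eq:A}) are then all the components of (\ref{eq:field}).

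\begin{result}
\label{res:equiv}
The smooth solutions of the fluid system with $\bC=0$ on the initial slice are exactly the solutions of $f(\R)$ gravity whose slices are admissible.
\end{result}

The initial condition has two parts. The equation $\av C=0$ is a Friedmann constraint on $\bar F$ and $\bar q$. The transverse part of $C_i=0$ says that the dark fluid has no vector mode of its own.

\section{Equation of State for Perturbations at First and Second Order}

To expand the EoS we write $F=\bar F+\chi$ and use bars for all slice averages. For each fluid $a\in\{\m,\de\}$, define
\begin{equation}
\bar\rho_a\Theta_a\equiv-3\bar H\,\Sop[J^a_i],\qquad
\bar\rho_a\Delta_a\equiv\delta\rho_a+\bar\rho_a\Theta_a .
\end{equation}
These extend the variables of Refs.~\cite{BBPproc,BBP} to finite amplitude. Introduce also
\[
\Jop\equiv-D^2+\kappa\bar\rho+3\bar H^2-\tfrac12\Rh(\bar F),\qquad
B[\chi]\equiv\Sop\big[(\delta H\gamma_{ij}+\sigma_{ij})D^j\chi-\kappa\chi J_i\big].
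\]
With no approximation, the closure conditions become
\begin{subequations}
\label{eq:expand}
\begin{align}
\delta q&=\bar H\chi+\kappa\Sop[J^\m_i-\bar FJ_i]+B[\chi],\\
\Jop\chi&=-\kappa\{\bar F\bar\rho_\de\Delta_\de+(\bar F-1)\bar\rho_\m\Delta_\m\}-3\bar q\,\delta H\nonumber\\
&\quad+\delta\big\{V(\bar F+\chi)-\tfrac12\Rh(\bar F)\chi-\kappa\chi\,\delta\rho-3\,\delta H\,\delta q\big\}-3\bar HB[\chi].
\end{align}
\end{subequations}
The term $B[\chi]$ and the whole last line are at least quadratic in the departure from FLRW. Near an admissible FLRW state $\Jop$ is invertible on functions of zero mean, so each substitution of (\ref{eq:expand}) into itself gains one order. The first two steps give
\begin{subequations}
\label{eq:orders}
\begin{align}
\chi_1&=-\Jop^{-1}\big(\kappa\{\bar F\bar\rho_\de\Delta_\de+(\bar F-1)\bar\rho_\m\Delta_\m\}+3\bar q\,\delta H\big),\\
q_1&=\bar H\chi_1+\kappa\Sop[J^\m_i-\bar FJ_i],\\
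\chi_2&=\Jop^{-1}\Big(\delta\Big\{\frac{\chi_1^2}{4f_{\R\R}}-\kappa\chi_1\delta\rho-3q_1\delta H\Big\}-3\bar HB[\chi_1]\Big),
\end{align}
\end{subequations}
where the derivatives of $f$ are taken at $\Rh(\bar F)$ and the operators are those of the full metric $\gamma_{ij}$. Up to terms of third order, and in any gauge, the EoS is
\begin{subequations}
\label{eq:second}
\begin{align}
3\kappa(P_\de+P_\m)&=\kappa\rho-\Rh(\bar F)-\frac{\chi_1+\chi_2}{f_{\R\R}}+\frac{f_{\R\R\R}}{2f_{\R\R}^3}\,\chi_1^2,\\
\kappa\bar F(\pi^\de_{ij}+\pi^\m_{ij})&=\Big(1-\frac{\chi_1}{\bar F}\Big)\big(D_{\langle i}D_{j\rangle}\chi_1-\bar q\,\sigma_{ij}+\kappa\pi^\m_{ij}\big)+D_{\langle i}D_{j\rangle}\chi_2-q_1\sigma_{ij}.
\end{align}
\end{subequations}

The first-order terms provide a check. Take a flat background and the conformal Newtonian gauge. In the notation of Ref.~\cite{BBP}, a prime is $\dd/\dd\ln a$, and
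\[
\K=\frac{k}{aH},\quad \eH=-\frac{H'}{H},\quad \bar\epsilon_{\mathrm H}=-\frac{\R'}{6H^2},\quad
\gK=1+\frac{\K^2}{3\eH},\quad \Omega_a=\frac{\kappa\rho_a}{3H^2},\quad w_a=\frac{P_a}{\rho_a}.
\]
Then $\Jop=3H^2\gK\eH$ and $\bar q=Hf_\R'$. The scalar shear vanishes, and (\ref{eq:GRcon}) gives $\delta H=-\frac12H\sum_a\Omega_a\Theta_a$. Let $P_a\Pi_a$ be the amplitude of $\pi^a_{ij}$ along $\hat k_i\hat k_j-\frac13\delta_{ij}$, and let $P_a\Gamma_a=\delta P_a-(\dd P_a/\dd\rho_a)\delta\rho_a$. We find
\begin{subequations}
\label{eq:linear}
\begin{align}
\gK\eH\chi_1&=-(1+f_\R)\Omega_\de\Delta_\de-f_\R\Omega_\m\Delta_\m+\tfrac12f_\R'\sum_a\Omega_a\Theta_a,\\
(1+f_\R)\Omega_\de w_\de\Pi_\de&=-\tfrac13\K^2\chi_1-f_\R\Omega_\m w_\m\Pi_\m,\\
\sum_a\Omega_aw_a\Gamma_a&=\sum_a\Omega_a\Big(\frac13-\frac{\dd P_a}{\dd\rho_a}\Big)(\Delta_a-\Theta_a)+\frac{2\bar\epsilon_{\mathrm H}}{3f_\R'}\,\chi_1 .
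\end{align}
\end{subequations}
For $\Pi_\m=\Gamma_\m=0$ these are equations (4.8)--(4.10) of Battye, Bolliet and Pearson \cite{BBP}.\footnote{The proceedings version \cite{BBPproc} has $\frac13f_\R'\K^2Z$ in its time-time equation, where Ref.~\cite{BBP} has $\frac23f_\R\K^2Z$ ($Z$ is the curvature potential). Its EoS coefficients differ accordingly. Our calculation agrees with Ref.~\cite{BBP}.} On this background $\mathcal M$ equals $3H^2\gK\eH$ at the smallest wavenumber of the box. Admissibility is thus the non-linear form of the requirement that the denominator of the linear EoS be positive.

\section{Equation of State Beyond $f(\R)$ Gravity}

Consider now a Horndeski theory \cite{Horndeski} with scalar field $\phi$ and real-analytic functions $G_2,\dots,G_5$. Its equations $\E_{\mu\nu}=\kappa T_{\mu\nu}$ and $\E_\phi=0$ are of second order. With $\E_\phi$ suitably normalized, covariance gives the identity (\ref{eq:noether}) with $\phi$ in place of $F$. We define $U_{\mu\nu}$, $q$, $A$, $\bC$, the state and the closure conditions as before.

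Two standard structural facts are needed (see Ref.~\cite{AD} for the second), and both have short proofs. Let $\Phi^a$ stand for the components of $(g,\phi)$. First, third time derivatives enter (\ref{eq:noether}) only through $\partial_t\E^{t\nu}$. Their coefficients must vanish, so $\bC$ contains no second time derivative. Second, the linearization of a set of Euler--Lagrange densities, $a^{\mu\nu}_{ab}\partial_\mu\partial_\nu+b^\mu_{ab}\partial_\mu+c_{ab}$, is formally self-adjoint. This requires $b^t_{ab}+b^t_{ba}=2\partial_\nu a^{t\nu}_{ba}$. The left-hand side has no third derivatives, so $a^{tt}_{ba}$ is independent of $\partial_t^2\Phi^c$. The equations are therefore affine in the second time derivatives.

By the Gauss--Codazzi relations, the only components of the Riemann tensor and of $\nabla_\mu\nabla_\nu\phi$ that are not fixed by $(\gamma_{ij},H_{ij},\phi,q)$ are $E_{ij}=n^\mu n^\nu R_{\mu i\nu j}$ and $A$. Up to terms fixed by those data, $G_{ij}=\gamma_{ij}E^k{}_k-E_{ij}$, and this relation can be inverted. Hence
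\begin{equation}
\label{eq:seven}
\E_{ij}=\kappa S^\m_{ij},\qquad \E_\phi=0
\end{equation}
is, at each point, a linear system of seven equations for the seven unknowns $S^\de_{ij}=G_{ij}/\kappa-S^\m_{ij}$ and $A$. It generalizes (\ref{eq:EoS}) and (\ref{eq:A}). Its coefficients, like $\bC$, contain at most two spatial derivatives of $\gamma_{ij}$ and $\phi$, and one of $H_{ij}$ and $q$.

Take a slice of a flat FLRW solution on a torus, with $H\neq0$ and $\dot\phi\neq0$. We use the linearized equations of Gleyzes, Langlois and Vernizzi \cite{GLV}. They involve the effective Planck mass $M$, the kineticity $\aK$ and the braiding $\aB$ of Ref.~\cite{BS}, normalized so that $\aB=f_\R'/2F$ in $f(\R)$ gravity. We need two consequences of these equations.

The first concerns second time derivatives. In the traceless equations their coefficient is proportional to $M^2$. In the trace and scalar equations they occur as $M^2(2\ddot\Psi-2H\aB\ddot\pi)$ and $M^2(6H\aB\ddot\Psi+H^2\aK\ddot\pi)$, where $\Psi$ is the curvature potential and $\pi=\delta\phi/\dot\phi$. The system (\ref{eq:seven}) is thus invertible on the background when
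\begin{equation}
\label{eq:h1}
M^2\neq0,\qquad \aK+6\aB^2\neq0 .
\end{equation}

The second concerns the operator $\Lop=(\Lop_0,\Lop_i)$, which is obtained from the two linearized constraints by holding the slice geometry and the matter fixed. Write $u=\dot\phi\,\xi/H$ and $v=\dot\phi\,y+\ddot\phi\,\xi/H$, and let $e\equiv(\rho_\m+P_\m)/(M^2H^2)-2\eH$. For $k\neq0$,
\begin{equation}
\label{eq:matrix}
\begin{pmatrix}\Lop_0\\ H\Sop[\Lop_i]\end{pmatrix}
=\kappa M^2H^2
\begin{pmatrix}2\aB\K^2+6\aB\eH-3e&\ 6\aB-\aK\\ -e&2\aB\end{pmatrix}
\begin{pmatrix}\xi\\ y\end{pmatrix}.
\end{equation}
The determinant of the matrix is $4(\aB^2\K^2+\beta)$, with $\beta\equiv3\aB^2\eH-\frac14\aK e$. This is the denominator of the linear EoS of Ref.~\cite{GLV}. Suppose that
\begin{equation}
\label{eq:h2}
\aB\neq0,\qquad \aB^2\K^2+\beta\neq0\quad\text{for every non-zero wavevector of the torus.}
\end{equation}
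Three entries of the inverse matrix are then $O(\K^{-2})$, and the lower right one is $O(1)$. By Parseval's identity, (\ref{eq:estimate}) holds on the background.

Fix an integer $p\geq3$. Let $\gamma_{ij},\phi\in W^{p+2}$ and $H_{ij},q\in W^{p+1}$, and let the matter variables be in $W^p$. The dark density and momentum are given by (\ref{eq:GRcon}). The closure conditions are equivalent to the vanishing of
\begin{equation}
\label{eq:map}
\big(\delta C+\av\phi-\bar\phi,\ \ D^iC_i+\av q-\bar q\big)\in W^p\times W^{p-1},
\end{equation}
as one sees by taking averages. Since $W^p$ is a Banach algebra, (\ref{eq:map}) is an analytic function of the state and of $(\phi,q)$ near the background.

At the background, its derivative with respect to $(\phi,q)$ is the identity on constants. On the other Fourier modes it is (\ref{eq:matrix}), with the second row multiplied by $-H\K^2$. The bounds on the inverse matrix show that it is an isomorphism from $W^{p+2}\times W^{p+1}$ onto $W^p\times W^{p-1}$. The analytic implicit function theorem therefore gives a locally unique $(\phi,q)$, analytic in the state. By (\ref{eq:h1}), the system (\ref{eq:seven}) remains invertible nearby, and it gives $S^\de_{ij}$ and $A$ as analytic functions with values in $W^p$.

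For nearby states $\Lop$ is still of second order in $u$ and first order in $v$, and its coefficients are uniformly close to their background values. So (\ref{eq:estimate}) continues to hold. The argument that led from (\ref{eq:estimate}) to Result~\ref{res:equiv} used only that estimate, the identity (\ref{eq:noether}), and the fact that $S^\de_{ij}$ and $A$ solve (\ref{eq:seven}). It applies unchanged.

\begin{result}
\label{res:horn}
Let a flat FLRW slice of an analytic Horndeski theory, on a torus and with $H\dot\phi\neq0$, satisfy (\ref{eq:h1}) and (\ref{eq:h2}). Then an exact EoS exists for all nearby states, and it is the sum of a convergent perturbation series in the Sobolev norms above. As long as the state and $(\phi,q)$ stay in this neighbourhood, the smooth solutions of the fluid system with $\bC=0$ initially are exactly the solutions of the Horndeski equations.
\end{result}

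For analytic $f$, the same argument shows that the series begun in (\ref{eq:orders}) converges near any admissible flat FLRW state, with the invertibility of $\Jop$ replacing (\ref{eq:h2}). If $\aB=0$ but $\beta\neq0$, the matrix in (\ref{eq:matrix}) is still invertible on smooth functions. The EoS is then determined to every order as a formal series, but we have not proved that it converges.

The idea of eliminating the scalar field with the constraints comes from the linear theory. Closure relations for dark fluids were developed by Battye and Pearson \cite{BP} and by Sawicki et al.\ \cite{Sawicki}. The linear EoS was derived for Horndeski theories in Refs.~\cite{GLV,Pace} and for $f(\R)$ gravity in Refs.~\cite{BBPproc,BBP}. Exact imperfect-fluid decompositions of scalar-tensor theories are also known \cite{FC,Nucamendi}. In particular, on slices of constant $F$, equation (\ref{eq:EoSpi}) gives the proportionality between stress and shear contained in the formulae of Ref.~\cite{FC}. Those decompositions express the fluid variables through the scalar field, which must still be evolved. Recent second-order treatments also retain that field \cite{Sirera}, while the effective fluid used in the $N$-body simulations of Ref.~\cite{Pedreros} is linear. What is added here is the elimination of the field at finite amplitude, its sharp threshold in $f(\R)$ gravity, and the proof that the closed fluid system loses no information.

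The exact EoS is non-local in space, as the linear one already is through the factor $1/\gK$. Its form depends on the slicing, although by Result~\ref{res:equiv} every admissible slicing yields solutions of the same covariant equations. We have not shown that admissibility persists for all time, and for general Horndeski theories our result is restricted to a neighbourhood of FLRW. Within these limits, the dark fluid of the EoS approach is a complete description of the non-linear theory.

\end{document}
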